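\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm, bottom=3.1cm, left=3.3cm, right=3.3cm]{geometry}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\M}{\mathtt{M}}
\newcommand{\rgf}{\textsc{rgf}}
\newcommand{\rgfs}{\textsc{rgf}s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Inserting the maximum:\\ a short analysis of the $132$-machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Cerbai, Claesson, Ferrari and Steingr\'{\i}msson proved that the
  permutations sorted by the $132$-machine are those avoiding $2314$ and a
  mesh pattern, and that they are counted by the binomial transform of the
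  Catalan numbers. We give a short proof of both facts, based on a single
  rule that says where a new maximum may be inserted. The characterization
  follows by induction, and the enumeration reduces to a quadratic equation.
  The same rule yields the distribution of left-to-right minima and the
  bijection with restricted growth functions avoiding $12231$.
\end{abstract}

\section{Introduction}

The \emph{$\sigma$-machine} of Cerbai, Claesson and Ferrari~\cite{CCF} sends a
permutation through two stacks in turn. Read from top to bottom, the first
stack may never contain the pattern $\sigma$, and the second may never contain
$21$. Each stack pushes its next input element if this is allowed, and pops
otherwise. Write $s_\sigma(\pi)$ for the output of the first stack on input
$\pi$. Let $\Sort(\sigma)$ be the set of permutations that the machine turns
into the identity, and let $\Sort_n(\sigma)$ consist of those of length $n$.
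Knuth~\cite[Section~2.2.1]{Kn} showed that the second stack sorts exactly the
permutations avoiding $231$. Hence
\[
  \pi\in\Sort(\sigma)\quad\Longleftrightarrow\quad
  s_\sigma(\pi)\text{ avoids }231.
\]

The case $\sigma=132$ was settled by Cerbai, Claesson, Ferrari and
Steingr\'{\i}msson. We collect their results in one statement, whose notation
is explained in Section~\ref{prelim}.

\begin{theorem}[\cite{CCFS}]\label{main}
  Let $\mu$ be the mesh pattern $(132,\{(0,2),(2,0),(2,1)\})$.
  \begin{enumerate}
  \item $\Sort(132)=\Av(2314,\mu)$.
  \item For $n\ge0$ we have
    $|\Sort_{n+1}(132)|=\sum_{j=0}^{n}\binom nj\mathfrak c_j$. Exactly
    $\sum_{j=k}^{n}\binom nj\mathfrak n_{j,k}$ of these permutations have
    $k+1$ left-to-right minima.
  \item For $n\ge1$ the map $\phi$ is a bijection from $\Sort_n(132)$ to
    $\mathcal R_n(12231)$.
  \end{enumerate}
\end{theorem}

The only earlier proof we know of is that of~\cite{CCFS}, which is also the
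route taken in Cerbai's thesis~\cite{C}. It obtains the first part by a case
analysis on the blocks between left-to-right minima. It then cuts a sortable
permutation into a grid and determines how a new \emph{last} element can enter
each cell, which leads to the third part. The count comes last. It requires
either a Wilf-equivalence of Jel\'{\i}nek and Mansour~\cite{JM} or further
bijections, one of which repeatedly exchanges occurrences of two patterns. No
succession rule is found there for the insertion of a last element.

We insert a new \emph{largest} element instead. The first stack accepts it at
once and, in a sortable permutation, releases it at once unless it is the
first element. Its effect on the output is therefore easy to describe. As a
result, the characterization and the enumeration need no grid, no restricted
growth functions and no Wilf-equivalence, and neither depends on the other.
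Apart from Knuth's theorem, we use only the classical enumeration of Dyck
paths.

The tools are standard. Generating trees built by inserting the maximum are
familiar from the work of West~\cite{W}. Bao, Cerbai, Choi, Gan and
Zhang~\cite{BCCGZ} use them to count the $123$-avoiding members of
$\Sort(132)$, after characterizing these by other means. Our encoding by words
on three letters is a restricted form of the one Knuth uses for
output-restricted deques~\cite[Section~2.2.1]{Kn}. What we add is the insertion
rule for the machine (Lemma~\ref{machine}) and the succession rule it produces
(Proposition~\ref{tree}).

In Section~\ref{section_rule} we prove the insertion rule and deduce the first
part of Theorem~\ref{main}. In Section~\ref{section_enum} we count the possible
sequences of insertions, which gives the second part. The third part is derived
in Section~\ref{section_rgf}.

\section{Preliminaries and notation}\label{prelim}

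From now on $s=s_{132}$, \emph{the stack} is the first stack, and
\emph{sortable} means belonging to $\Sort(132)$. The next input element $x$ is
\emph{blocked} if the stack contains an element $v$ above an element $u$ with
$x<u<v$. Thus the stack pops until $x$ is no longer blocked, and then pushes
$x$. It is emptied when the input runs out. A stack with one element blocks
nothing, so the first element of $\pi$ is the last element of $s(\pi)$.

We write $S_n$ for the set of permutations of length $n$, and $\alpha_1$ for
the first element of a nonempty sequence $\alpha$. Mesh patterns are due to
Br\"and\'en and Claesson~\cite{BC}, but only $\mu$ is needed here. An
\emph{occurrence of $\mu$} is a subsequence $acb$ with $a<b<c$ such that
\begin{itemize}
\item no element to the left of $a$ has a value between $b$ and $c$;
\item no element positioned between $c$ and $b$ is smaller than $b$.
\end{itemize}
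The set of permutations with no occurrence of $2314$ or $\mu$ is
$\Av(2314,\mu)$.

The Catalan number $\mathfrak c_j$ counts Dyck paths with $j$ upsteps, and the
Narayana number $\mathfrak n_{j,k}$ counts those with $k$ peaks
(see~\cite{De}). In particular $\mathfrak n_{0,0}=1$. Cutting a path at its
first return to the axis shows that
$N(z,t)=\sum_{j,k}\mathfrak n_{j,k}z^jt^k$ satisfies
\begin{equation}\label{narayana}
  N=1+z(N-1+t)N.
\end{equation}

An element of $\pi$ is an \emph{ltr-minimum} if it is smaller than everything
to its left. A \emph{restricted growth function} (\rgf) is a word whose set of
letters is $\{1,\dots,k\}$, for some $k$, and in which the first occurrences
of $1,\dots,k$ appear in this order. We denote by $\mathcal R_n(Q)$ the set of
{\rgfs} of length $n$ with no subsequence order isomorphic to the word $Q$.
Finally, let $m_1>m_2>\cdots$ be the ltr-minima of $\pi$ and put $m_0=\infty$.
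The word $\phi(\pi)$ is obtained by replacing each element $v$ of $\pi$ with
the letter $j$ such that $m_j\le v<m_{j-1}$. The letter $j$ first occurs at the
position of $m_j$, so $\phi(\pi)$ is an \rgf.

\section{Characterization of $\Sort(132)$ by insertion}\label{section_rule}

Let $n\ge2$ and $\pi\in S_{n-1}$. A \emph{site} of $\pi$ is a factorization
$\pi=\alpha\beta$, where either factor may be empty. Call the site
\emph{active} if
\begin{itemize}
\item[(A)] $\alpha$ avoids $231$, and
\item[(B)] $\beta_1<\alpha_1$ whenever $\alpha$ and $\beta$ are both nonempty.
\end{itemize}
We show that both $\Sort(132)$ and $\Av(2314,\mu)$ grow by inserting the
maximum at active sites.

\begin{lemma}\label{machine}
  The permutation $\pi'=\alpha\,n\,\beta$ is sortable if and only if
  $\pi=\alpha\beta$ is sortable and the site is active.
\end{lemma}

\begin{proof}
  Note that $n$ is never blocked. There are three cases.
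  \begin{enumerate}
  \item \emph{$\alpha$ is empty.} The site is active. At the bottom of the
    stack, $n$ takes no part in blocking, so $s(\pi')=s(\pi)\,n$. This avoids
    $231$ exactly when $s(\pi)$ does.

  \item \emph{Condition~\textup{(B)} fails}, so $\beta_1>\alpha_1$. Just after
    $n$ is pushed, let $c$ be the deepest element of the stack that exceeds
    $\beta_1$. With $c$ on top, only one element of the stack would exceed
    $\beta_1$, and $\beta_1$ would not be blocked. Hence $\beta_1$ is pushed
    somewhere above $c$. Then $\beta_1\,c\,\alpha_1$ is an occurrence of $231$
    in $s(\pi')$.

  \item \emph{$\alpha$ is nonempty and \textup{(B)} holds.} Then $n$ is popped
    right after it is pushed, because either the input has run out or
    $\beta_1<\alpha_1<n$. Therefore
    \[
      s(\pi)=\gamma\delta\qquad\text{and}\qquad s(\pi')=\gamma\,n\,\delta,
    \]
    where $\gamma$ is the output produced before the last element of $\alpha$
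    is pushed. Now $\gamma$ is empty exactly when the reverse of $\alpha$
    avoids $132$, which is condition~(A). In that case $s(\pi')=n\,s(\pi)$
    avoids $231$ exactly when $s(\pi)$ does. Otherwise, let $v$ be the last
    element of $\gamma$. Popping $v$ unblocked an input element, so $v$ lay
    above some $u<v$. Then $u$ belongs to $\delta$, and $v\,n\,u$ is an
    occurrence of $231$ in $s(\pi')$.\qedhere
  \end{enumerate}
\end{proof}

A choice like that of $c$ in the second case is also made in~\cite{CCFS}, in
proving that sortable permutations avoid $\mu$.

\begin{lemma}\label{patterns}
  The permutation $\pi'=\alpha\,n\,\beta$ lies in $\Av(2314,\mu)$ if and only
  if $\pi=\alpha\beta$ does and the site is active.
\end{lemma}

\begin{proof}
  The conditions on an occurrence $acb$ of $\mu$ only forbid elements smaller
  than $c$. So the occurrences of $2314$ and $\mu$ in $\pi'$ that do not use
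  $n$ are precisely those in $\pi$. Clearly $n$ belongs to an occurrence of
  $2314$ exactly when (A) fails. If (B) fails, then $\alpha_1\,n\,\beta_1$ is
  an occurrence of $\mu$. Conversely, if $a\,n\,b$ is an occurrence of $\mu$,
  then its two defining conditions give $\alpha_1<b$ and $b\le\beta_1$, so (B)
  fails.
\end{proof}

Both sets contain the permutation $1$, so induction on the length gives the
first part of Theorem~\ref{main}.

\begin{cor}\label{char}
  A permutation is sortable if and only if it avoids $2314$ and $\mu$.
\end{cor}

\section{Enumeration of $132$-sortable permutations}\label{section_enum}

\subsection{The generating tree}

The \emph{children} of a sortable permutation are obtained by inserting a new
maximum at one of its active sites. By Lemma~\ref{machine}, this arranges the
nonempty sortable permutations in a tree with root $1$. Define the \emph{head}
of a permutation to be its longest prefix avoiding $231$.

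\begin{prop}\label{tree}
  Every sortable $\pi\in S_{n-1}$ factors as $\pi=XYZ$, where $XY$ is the
  head, the elements of $X$ are at most $\pi_1$, those of $Y$ exceed $\pi_1$,
  and $Z$ is empty or begins with an element smaller than $\pi_1$. Give $\pi$
  the label $(h,y)=(|XY|-1,|Y|)$. Then its children are the following:
  \begin{enumerate}
  \item $n\pi$, with label $(h+1,0)$;
  \item $XY\,n\,Z$, with label $(h+1,y+1)$;
  \item for each $d$ with $y<d\le h$, the permutation obtained by inserting
    $n$ just before the last $d$ elements of the head, with label $(h-d+1,1)$.
  \end{enumerate}
  In the last two cases the head of the child ends with $n$.
\end{prop}

\begin{proof}
  The root factors with $X=1$ and has label $(0,0)$. We assume that $\pi$
  factors as stated, find its children, and check that they factor too.

  The site with $\alpha$ empty is active. The head of $n\pi$ is $nXY$, and its
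  three factors are $nX Y$, the empty word and $Z$.

  The other sites satisfying (A) are those where $\alpha$ is the head without
  its last $d$ elements, for $0\le d\le h$. Condition (B) fails exactly when
  $\beta$ begins with an element of $Y$, that is, when $1\le d\le y$. For the
  remaining $d$, the head of $\alpha\,n\,\beta$ is $\alpha\,n$. Indeed,
  $\alpha\,n$ avoids $231$, while $\alpha_1\,n\,\beta_1$ is an occurrence of
  $231$ if $\beta$ is nonempty. The three factors of the child are $X,Yn,Z$ if
  $d=0$, and $\alpha,n,\beta$ if $d>y$.
\end{proof}

For example, $31452$ has $X=31$, $Y=45$ and $Z=2$. Its label is $(3,2)$, and
its children are $631452$, $314562$ and $361452$.

\subsection{Counting the sequences of insertions}

We record the changes of $h$ as a path with two kinds of upstep, $\M$ and $\U$,
and one downstep, $\D$. All paths start at height $0$ and never go below it. A
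path is \emph{closed} if it ends at height $0$. A \emph{pyramid} is a factor
$\U^d\D^d$ with $d\ge1$. Call a path \emph{admissible} if
\begin{center}
  no $\D$ is immediately followed by $\M$, and no pyramid is immediately
  followed by $\U$.
\end{center}

\begin{lemma}\label{code}
  Sortable permutations of length $n+1$ with $k+1$ ltr-minima are in bijection
  with closed admissible paths having $n$ upsteps, $k$ of which are $\M$.
\end{lemma}

\begin{proof}
  Consider first the admissible paths that do not end in $\D$. Each nonempty
  one is uniquely $P\M$ or $P\D^d\U$, with $d\ge0$ and $P$ a path of the same
  kind. Label $P$ by $(h,y)$, where $h$ is its final height and $y\ge 0$ is the
  number of consecutive $\U$ steps at its end. The admissible extensions of
  these two forms are $P\M$, $P\U$, and $P\D^d\U$ for $y<d\le h$. Their labels
  are $(h+1,0)$, $(h+1,y+1)$ and $(h-d+1,1)$, and the empty path has label
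  $(0,0)$.

  This is the rule of Proposition~\ref{tree}, so the two trees are isomorphic.
  Each insertion adds one upstep. That step is $\M$ exactly when the insertion
  is at the front, which is exactly when it adds an ltr-minimum. Finally, close
  each path by appending $\D^h$. This is reversible, and it preserves
  admissibility because the forbidden factors end in upsteps.
\end{proof}

For example, the sequence $1$, $12$, $312$, $3142$, $31452$, $631452$,
$6731452$ is recorded as $\U\cdot\M\cdot\D\U\cdot\U\cdot\M\cdot\D^4\U$, and one
more $\D$ closes the path.

We can now prove the second part of Theorem~\ref{main}.

\begin{theorem}\label{count}
  There are $\sum_{j=k}^n\binom nj\mathfrak n_{j,k}$ sortable permutations of
  length $n+1$ with $k+1$ ltr-minima. Consequently,
  $|\Sort_{n+1}(132)|=\sum_{j=0}^n\binom nj\mathfrak c_j$.
\end{theorem}

\begin{proof}
  Let $F$ be the generating function of closed admissible paths, with $x$
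  marking upsteps and $t$ marking steps $\M$. Let $G$ count those that do not
  end in a pyramid.

  Cut a nonempty closed admissible path where it last leaves the axis. Since
  $\D\M$ is forbidden, the path is either $\M P\D$ or $Q\U P\D$, where $P$ and
  $Q$ are closed and admissible, and $Q$ does not end in a pyramid. All paths
  of these forms are admissible, since a pyramid starting at the displayed
  $\U$ returns to the axis and so ends the path. Hence
  \begin{equation}\label{arch}
    F=1+txF+xGF.
  \end{equation}
  Removing the final pyramid, if there is one, writes a closed admissible path
  uniquely as $Q\U^d\D^d$, with $d\ge0$ and $Q$ counted by $G$. Every such pair
  $(Q,d)$ occurs, so $F=G/(1-x)$.

  Put $z=x/(1-x)$, so that $F=(1+z)G$ and $xF=zG$. Then \eqref{arch} becomes
  \[
    G=1+z(G-1+t)G.
  \]
  This is equation~\eqref{narayana}, which determines its power series
  solution coefficient by coefficient. Therefore $G=N(z,t)$ and
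  \[
    F=\sum_{j,k}\mathfrak n_{j,k}\,t^k\frac{x^j}{(1-x)^{j+1}}
     =\sum_{n,j,k}\binom nj\mathfrak n_{j,k}\,x^nt^k.
  \]
  Lemma~\ref{code} gives the first claim, and summing over $k$ gives the
  second.
\end{proof}

\section{The bijection with restricted growth functions}\label{section_rgf}

The characterization and the enumeration are now complete. We show that the
third part of Theorem~\ref{main} follows from the same tree. An {\rgf} avoids
$12231$ if and only if it avoids $2231$, since each of its letters is preceded
by a copy of every smaller letter.

\begin{theorem}
  For $n\ge1$, the map $\phi$ sends $\Sort_n(132)$ bijectively onto
  $\mathcal R_n(2231)$.
\end{theorem}

\begin{proof}
  As observed in~\cite{CCFS}, an occurrence of $2231$ in $\phi(\pi)$ may be
  taken to start at the first copy of a letter, and it then comes from an
  occurrence of $2314$ in $\pi$. So $\phi$ maps $\Sort_n(132)$ into
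  $\mathcal R_n(2231)$.

  We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, define
  the \emph{parent} of $R=r_1\cdots r_n\in\mathcal R_n(2231)$ as follows. If
  $r_1$ is the only $1$, delete it and decrease the other letters by one.
  Otherwise, delete the last letter of the first run of $1$s in
  $r_2\cdots r_n$. The parent lies in $\mathcal R_{n-1}(2231)$, so it equals
  $\phi(\pi)$ for a unique sortable $\pi$. Let $\pi=\alpha\beta$ be the site
  corresponding to the deleted letter. Then $\phi(\alpha\,n\,\beta)=R$.

  No other sortable permutation can map to $R$. Indeed, the $1$s of
  $r_2\cdots r_n$ mark the elements that exceed the first element. By
  Proposition~\ref{tree}, in a sortable preimage that does not begin with $n$
  their first run marks the factor $Y$, which ends with $n$. So in every
  sortable preimage the deleted letter marks $n$, and removing $n$ leaves a
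  sortable preimage of the parent, namely $\pi$.

  It remains to show that the site is active, and we may assume that $\alpha$
  is nonempty. Condition (B) holds because the deleted $1$ ends a run. Suppose
  that $\alpha$ contains an occurrence $uvw$ of $231$. Going from $v$ to $w$,
  we meet adjacent elements $c,b$ with $c>u>b$. Let $i\le j$ be their letters.
  Since $u$ precedes $c$, the element $c$ is not an ltr-minimum, so $m_i$
  precedes it. If $i=j$, then $m_i\,c\,b$ is an occurrence of $\mu$ in $\pi$,
  because everything to the left of $m_i$ is at least $m_{i-1}>c$. This
  contradicts Corollary~\ref{char}. Hence $i<j$, and $R$ contains $i\,i\,j\,1$,
  ending at the deleted letter. If $i>1$, this is an occurrence of $2231$. If
  $i=1$, the deleted letter is not in the first run of $1$s of
  $r_2\cdots r_n$. Both are impossible, so (A) holds.
\end{proof}

\section{Final remarks}

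Our argument reverses the order of deduction in~\cite{CCFS}. The permutations
are counted first, and the enumeration of $\mathcal R_n(12231)$ by length and
largest letter becomes a consequence. The bijections given in~\cite{CCFS} for
other patterns in {\rgfs} are not needed, and we have not reproved them.

Without the condition on pyramids, $G$ is replaced by $F$ in~\eqref{arch}. At
$t=1$ this gives $F=1+xF+xF^2$, the equation of the large Schr\"oder numbers.
Baril, Cerbai, Khalil and Vajnovszki~\cite{BCKV} showed that these numbers count
the permutations that are sortable when the first stack avoids both $132$ and
$231$. It would be interesting to know which other machines admit a rule as
simple as Lemma~\ref{machine}.

\begin{thebibliography}{99}

\bibitem{BCCGZ} C. Bao, G. Cerbai, Y. Choi, K. Gan and O. Zhang,
  \emph{On a conjecture on pattern-avoiding machines}, arXiv:2308.09344.

\bibitem{BCKV} J.-L. Baril, G. Cerbai, C. Khalil and V. Vajnovszki,
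  \emph{Catalan and Schr\"oder permutations sortable by two restricted stacks},
  Inform. Process. Lett. 171 (2021), 106138.

\bibitem{BC} P. Br\"and\'en and A. Claesson,
  \emph{Mesh patterns and the expansion of permutation statistics as sums of
  permutation patterns}, Electron. J. Combin. 18(2) (2011), P5.

\bibitem{C} G. Cerbai,
  \emph{Sorting permutations with pattern-avoiding machines}, PhD thesis,
  Universit\`a di Firenze, arXiv:2210.03621.

\bibitem{CCF} G. Cerbai, A. Claesson and L. Ferrari,
  \emph{Stack sorting with restricted stacks},
  J. Combin. Theory Ser. A 173 (2020), 105230.

\bibitem{CCFS} G. Cerbai, A. Claesson, L. Ferrari and E. Steingr\'{\i}msson,
  \emph{Sorting with pattern-avoiding stacks: the $132$-machine},
  Electron. J. Combin. 27(3) (2020), P3.32; arXiv:2006.05692.

\bibitem{De} E. Deutsch, \emph{Dyck path enumeration},
  Discrete Math. 204 (1999), 167--202.

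\bibitem{JM} V. Jel\'{\i}nek and T. Mansour,
  \emph{On pattern-avoiding partitions}, Electron. J. Combin. 15 (2008), R39.

\bibitem{Kn} D. E. Knuth, \emph{The Art of Computer Programming, Volume 1:
  Fundamental Algorithms}, Addison-Wesley, 1968.

\bibitem{W} J. West, \emph{Generating trees and the Catalan and Schr\"oder
  numbers}, Discrete Math. 146 (1995), 247--262.

\end{thebibliography}

\end{document}
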